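\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\dd}{\mathsf d}
\newcommand{\ds}{\mathsf d^{*}}
\newcommand{\hh}{\mathsf h}
\newcommand{\uu}{\mathsf u}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title[weighted subsequence sums]{On weighted subsequence sums over finite abelian groups \\ and a conjecture of Ordaz and Quiroz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with small Davenport constant $\dd (G)$, let $S$ be a sequence over $G$, and let $W$ be a sequence of integers, called weights. A weighted sum of $S$ is obtained by assigning to each weight its own term of $S$ and adding up the products. Ordaz and Quiroz conjectured that, for $|G|$ weights prime to $|G|$ with sum divisible by $|G|$, and for $|S| = |G| + \dd (G)$, every element of $G$ is a weighted sum, unless a coset of a proper subgroup $H$ contains all but at most $|G/H| - 2$ terms of $S$. We prove this conjecture, under weaker hypotheses on both $W$ and $S$. We deduce that Gao's theorem holds for arbitrary weights: if the sum of the weights is divisible by $\exp (G)$ and $|S| \ge \max \{ |W|, |G|-1 \} + \dd (G)$, then $0$ is a weighted sum of $S$.
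\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a finite abelian group. The {\it small Davenport constant} $\dd (G)$ is the greatest length of a sequence over $G$ in which no non-empty subsequence has sum zero. If $G \cong C_{n_1} \oplus \ldots \oplus C_{n_s}$ with $n_1 \mid \ldots \mid n_s$, then $\ds (G) = \sum_{i} (n_i - 1)$ satisfies $\ds (G) \le \dd (G) \le |G| - 1$, and the difference $\dd (G) - \ds (G)$ can be arbitrarily large (see \cite{Wa26}). By the theorem of Erd\H{o}s, Ginzburg, and Ziv \cite{EGZ}, any $2|G| - 1$ elements of $G$ contain $|G|$ elements with sum zero. Gao \cite{Ga96} showed that $|G| + \dd (G)$ elements suffice, and this is best possible. There is a companion result on the set of all $|G|$-term sums, due to Olson \cite{Ol77} for length $2|G|-1$ and to Gao \cite{Ga95} for length $|G| + \dd (G)$. It says that this set is $G$, unless a coset of a proper subgroup $H$ contains all but at most $|G/H| - 2$ terms.

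For a sequence $W = w_1 \bdot \ldots \bdot w_k$ of integers, let $W \odot S$ be the set of all sums $w_1 g_1 + \ldots + w_k g_k$, where $g_1 \bdot \ldots \bdot g_k$ is a subsequence of $S$ taken in any order. The two results for length $2|G|-1$ have weighted versions. After work of Hamidoune \cite{Ha96} on weights prime to $|G|$, Grynkiewicz \cite{Gr06} proved a conjecture of Caro \cite{Ca96}: if $\exp (G)$ divides the sum of the weights and $|S| \ge |W| + |G| - 1$, then $0 \in W \odot S$. Ordaz and Quiroz \cite{Or-Qu08} extended Olson's theorem to $|G|$ weights that are prime to $|G|$ and have sum divisible by $|G|$. They conjectured that, for such weights, the length $2|G|-1$ can again be lowered to $|G| + \dd (G)$. Grynkiewicz, Marchan, and Ordaz \cite{GMO09} established special cases of this conjecture, and they showed that in the unweighted statement $\dd (G)$ can be replaced by $\ds (G)$. To our knowledge, the conjecture has remained open. (The weighted Gao theorem of \cite{GMO12} deals with another problem, in which the weights are chosen freely from a given set.)

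In this paper we prove the conjecture of Ordaz and Quiroz for all finite abelian groups (Theorem \ref{4.1}). Our result holds with $\ds (G)$ in place of $\dd (G)$, it needs no condition on the sum of the weights, and it allows weights that are not prime to $|G|$. From this we obtain Gao's zero-sum theorem for arbitrary weights with sum divisible by $\exp (G)$ (Theorem \ref{4.3}). For non-cyclic groups this improves the bound of \cite{Gr06}, which is used in the proof, whenever $|W| > \dd (G)$.

The plan of the proof has parallels in the work of Oh and Zhong \cite{Oh-Zh20} on minimal product-one sequences over dihedral and dicyclic groups. They write a product of reflections as a sum with weights $\pm 1$. Then they use the theorem of DeVos, Goddyn, and Mohar \cite{DGM09} to show that either the relevant sums fill the group, or most terms lie in one coset, where the argument continues. They also contract pairs of terms to single elements of a cyclic group. The theorem of DeVos, Goddyn, and Mohar does not apply to general weights, but we show that the same alternative can be reached by contracting pairs. If a long sequence is not concentrated in a coset, then it contains at most $\ds (G)$ disjoint pairs whose differences fill, one after the other, the cyclic factors of a chain of subgroups. We call such a system of pairs a frame. It does not depend on the weights, which are distributed afterwards.

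Section \ref{2} contains the notation and three lemmas. In Section \ref{3} we construct frames and equip them with weights (Propositions \ref{3.1} and \ref{3.3}). The main results are proved in Section \ref{4}, and in Section \ref{5} we apply them to product-one sequences.

\section{Preliminaries} \label{2}

For $a, b \in \Z$ we write $[a,b] = \{ x \in \Z \mid a \le x \le b \}$.

\smallskip
\noindent
{\bf Groups.} Up to Section \ref{4}, all groups are finite, abelian, and written additively. For a subgroup $H \subset G$, let $\phi_H : G \to G/H$ be the canonical map. The {\it stabilizer} of a non-empty set $X \subset G$ is the subgroup $\mathsf H (X) = \{ g \in G \mid g + X = X \}$. A {\it cyclic chain} of $G$ is a chain of subgroups
\[
  \{ 0 \} = H_0 \subsetneq H_1 \subsetneq \ldots \subsetneq H_t = G
\]
all of whose factors $H_i / H_{i-1}$ are cyclic. We use the following standard facts (see \cite{Ga-Ge06}):
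\begin{equation} \label{standard}
  \ds (G) \le \dd (G) \le |G| - 1 \quad \text{and} \quad \dd (H) + \dd (G/H) \le \dd (G) \,.
\end{equation}

\smallskip
\noindent
{\bf Sequences.} A sequence over a set $G_0$ is an element $S = g_1 \bdot \ldots \bdot g_{\ell}$ of the free abelian monoid $\mathcal F (G_0)$. We denote its length by $|S|$, its sum by $\sigma (S)$, and the largest multiplicity of a term by $\hh (S)$. We write $g^{[k]}$ for $k$ copies of $g$, and $T \mid S$ if $T$ is a subsequence of $S$. In that case $S \bdot T^{[-1]}$ is what remains after removing $T$. Subsequences of $S$ are {\it disjoint} if their product divides $S$. For a set $Q$, the terms of $S$ lying in $Q$ form the subsequence $S_Q$, and we say that $Q$ {\it misses} the other $|S| - |S_Q|$ terms.

A sequence $S \in \mathcal F (G)$ is called {\it spread} (over $G$) if, for every proper subgroup $L \subsetneq G$, every $L$-coset misses at least $|G/L| - 1$ terms of $S$. A {\it pair} of $S$ is a subsequence $y \bdot z$ with $y \ne z$. Its {\it difference} is $y - z$, and the sign will never matter. It is well known that the largest number of disjoint pairs of $S$ is
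\begin{equation} \label{pairs}
  \min \big\{ \lfloor |S|/2 \rfloor, \, |S| - \hh (S) \big\} \,.
\end{equation}

\smallskip
\noindent
{\bf Weighted sums.} For $W = w_1 \bdot \ldots \bdot w_k \in \mathcal F (\Z)$ and $S \in \mathcal F (G)$ with $|S| \ge k$, we set
\[
  W \odot S \, = \, \{ w_1 g_1 + \ldots + w_k g_k \mid g_1, \ldots, g_k \in G \text{ and } g_1 \bdot \ldots \bdot g_k \text{ divides } S \} \,.
\]
This is $\{ 0 \}$ if $k = 0$. Adding $x$ to every term of $S$ translates $W \odot S$ by $\sigma (W) x$. Let $\uu_r (W)$ be the number of terms of $W$ that are not divisible by $r$. We call $W$ {\it admissible} for $G$ if
\begin{equation} \label{admissible}
  \uu_r (W) \, \ge \, \ds (G) - \frac{\exp (G)}{r} + 1 \quad \text{for every divisor } r \ge 2 \text{ of } \exp (G) \,.
\end{equation}
In particular, $W$ is admissible if at least $\ds (G)$ of its terms are prime to $|G|$.

\smallskip
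The first lemma is the weighted Erd\H{o}s--Ginzburg--Ziv theorem. It is needed only for Theorem \ref{4.3}.

\begin{lemma}[{\cite{Gr06}}] \label{2.1}
Let $G$ be a finite abelian group, $W \in \mathcal F (\Z)$ with $\exp (G) \mid \sigma (W)$, and $S \in \mathcal F (G)$ with $|S| \ge |W| + |G| - 1$. Then $0 \in W \odot S$.
\end{lemma}

The second item of the next lemma is known from \cite{GMO09}. We need a version with a remainder term.

\begin{lemma} \label{2.2}
Let $G$ be a non-trivial finite abelian group of exponent $e$.
\begin{enumerate}
\item If $F \subset G$ is a cyclic subgroup of order $f$ and $e' = \exp (G/F)$, then
\[
  \ds (G) \, \ge \, \ds (G/F) + (f - 1) + (e - f) \Big( 1 - \frac{e'}{e} \Big) \,.
\]
\item For every subgroup $H \subset G$ we have $\ds (H) + \ds (G/H) \le \ds (G)$.

\item If $f_1, \ldots, f_t$ are the orders of the factors of a cyclic chain of $G$, then there is $j \in [1,t]$ such that
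\[
  \sum_{i=1}^{t} (f_i - 1) \, \le \, \ds (G) - \frac{e - f_j}{2} \, \le \, \ds (G) \,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $n_1 \mid \ldots \mid n_s$ and $m_1 \mid \ldots \mid m_s$ be the invariant factors of $G$ and of $G/F$, where the value $1$ is allowed. For a prime power $p^a$, the number of $n_i$ divisible by $p^a$ is the dimension of $p^{a-1}G / p^a G$. Passing to $G/F$ factors out a cyclic subgroup of this space, so the dimension drops by at most one. Hence $m_i \mid n_i$ for $i \in [1,s]$, and $n_i \mid m_{i+1}$ for $i \in [1,s-1]$.

Set $q_i = n_i / m_i$, $P_0 = 1$, and $P_i = q_1 \cdots q_i$, so that $P_s = f$. If $P_{i-1} \le m_i$ and $i < s$, then $P_i \le n_i \le m_{i+1}$. Thus $P_{i-1} \le m_i$ for all $i \in [1,s]$. Since $f - 1 = \sum_i P_{i-1} (q_i - 1)$, we obtain
\begin{align*}
  \ds (G) - \ds (G/F) - (f-1) \, &= \, \sum_{i=1}^{s} (m_i - P_{i-1})(q_i - 1) \\
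  &\ge \, (m_s - P_{s-1})(q_s - 1) \, = \, (e - f) \Big( 1 - \frac{e'}{e} \Big) \,.
\end{align*}

2. The remainder term in 1. is non-negative. Factor out the cyclic summands in the invariant factor decomposition of $H$ one at a time, and apply 1. at each step.

3. Apply 1. to $H_i / H_{i-1} \subset G / H_{i-1}$ for all $i \in [1,t]$, and add the inequalities. If $j$ is the least index with $\exp (G/H_j) < e$, then the $j$-th remainder term is at least $(e - f_j)/2$.
\end{proof}

The last lemma is a familiar consequence of Kneser's theorem. We include a direct proof.

\begin{lemma} \label{2.3}
Let $F$ be a cyclic group of order $f \ge 2$, and let $a_1, \ldots, a_{f-1} \in F \setminus \{ 0 \}$. Then there are a non-trivial subgroup $K \subset F$ and a set $I \subset [1,f-1]$ with $|I| = |K| - 1$ such that $\sum_{i \in I} \{ 0, a_i \} = K$.
\end{lemma}

\begin{proof}
Let $K$ be a minimal non-trivial subgroup containing $a_i$ for at least $|K| - 1$ indices $i$, and let $I$ consist of $|K|-1$ such indices. Set $X = \sum_{i \in I} \{ 0, a_i \}$ and $L = \mathsf H (X) \subset K$, and assume that $X \ne K$.

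The set $\phi_L (X)$ has trivial stabilizer, and hence so does the image of every partial sum. Thus each summand with $a_i \notin L$ enlarges the image of the partial sum. It follows that at most $|K/L| - 2$ indices $i \in I$ satisfy $a_i \notin L$. This is impossible if $L$ is trivial. Otherwise, the minimality of $K$ shows that at most $|L| - 2$ indices satisfy $a_i \in L$. Then $|K| - 1 \le |K/L| + |L| - 4$, which is also impossible.
\end{proof}

\section{On frames} \label{3}

Let $F$ be a cyclic group of order $f \ge 2$. A {\it layer} of $F$ is a sequence of $f - 1$ non-zero elements of $F$ which has at most $|L| - 2$ terms in each subgroup $L$ with $\{ 0 \} \subsetneq L \subsetneq F$.

A {\it frame} of a sequence $S \in \mathcal F (G)$ consists of a cyclic chain $H_0 \subsetneq \ldots \subsetneq H_t$ of $G$ and a family of disjoint pairs of $S$, divided into $t$ classes, with the following property. For each $i \in [1,t]$, the differences of the pairs in the $i$-th class lie in $H_i$, and their images form a layer of $H_i / H_{i-1}$. Over the trivial group, every sequence has the empty frame. Two observations will be used repeatedly.
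\begin{itemize}
\item A frame has at most $\ds (G)$ pairs, by Lemma \ref{2.2}.3.

\item Let $H \subset G$ be a subgroup. Suppose that some disjoint pairs of $S$ satisfy the above condition for a cyclic chain of $H$, and that the image in $G/H$ of the remaining terms has a frame. Then $S$ has a frame, obtained by joining the two chains.
\end{itemize}

\begin{proposition} \label{3.1}
Let $G$ be a finite abelian group, and let $S \in \mathcal F (G)$ be spread with $|S| \ge |G| - 1 + \ds (G)$. Then $S$ has a frame.
\end{proposition}

\begin{proof}
We use induction on $n = |G|$, and we may suppose that $n \ge 2$. A coset $Q$ of a non-trivial subgroup will be called {\it heavy} if
\[
  |S_Q| \, \ge \, |Q| - 1 + \max \{ \ds (G), \hh (S_Q) \} \,.
\]
Since $S$ is spread, we have $|S| - \hh (S) \ge n - 1$, so $G$ itself is heavy. Let $Q = x + H$ be a heavy coset of least cardinality. Smaller cosets of non-trivial subgroups are not heavy, and this gives the following assertion.

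\medskip
{\bf A1.} \, {\it If $\{ 0 \} \subsetneq L \subsetneq H$, then every $L$-coset in $Q$ misses at least $|H| - |L| + 1$ terms of $S_Q$.}

\medskip
\noindent
{\bf CASE 1.} \, $H \ne G$.
\smallskip

After a translation we may suppose that $x = 0$. We have $|H| - |L| \ge |H/L| - 1$ for every subgroup $L \subset H$, and $|S_H| - \hh (S_H) \ge |H| - 1$. Hence {\bf A1} shows that $S_H$ is spread over $H$. By the induction hypothesis, $S_H$ has a frame over $H$. The number of terms of $S_H$ outside this frame is at least
\begin{equation} \label{unused}
  |H| - 1 + \ds (G) - 2 \ds (H) \, \ge \, \ds (G) - \ds (H) \, \ge \, \ds (G/H) \,.
\end{equation}

Now consider the auxiliary sequence
\[
  T \, = \, 0^{[2n]} \bdot \phi_H \big( S_{G \setminus H} \big) \, \in \, \mathcal F (G/H) \,.
\]
Let $H \subset L \subsetneq G$. The subgroup $L/H$ misses as many terms of $T$ as $L$ misses terms of $S$, and every other coset of $L/H$ misses at least $2n$ terms. Thus $T$ is spread over $G/H$, and by the induction hypothesis it has a frame. The two terms of a pair are different, so this frame uses at most $\ds (G/H)$ copies of $0$. By \eqref{unused}, these copies can be taken to be images of unused terms of $S_H$. Therefore $S$ has a frame.

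\medskip
\noindent
{\bf CASE 2.} \, $H = G$.
\smallskip

Set $e = \exp (G)$ and $m = \max \{ \ds (G), \hh (S) \}$. Then $m \ge e - 1$ and $|S| \ge n - 1 + m$.

\medskip
{\bf A2.} \, {\it There are a non-trivial cyclic subgroup $C$ and $|C| - 1$ disjoint pairs of $S$ with differences in $C$.}

\begin{proof}[Proof of {\bf A2}]
If two different elements $y$ and $z$ both have multiplicity at least $e - 1$ in $S$, then we take $C = \langle y - z \rangle$. So suppose that at most one element has multiplicity at least $e - 1$, and let $C$ be a cyclic subgroup of order $e$. For a $C$-coset $R$, let $m_R$ be the largest number of disjoint pairs of $S_R$. Assume to the contrary that $\sum_R m_R \le e - 2$. By \eqref{pairs},
\[
  |S_R| - m_R \, \le \, \max \{ m_R + 1, \hh (S_R) \} \, \le \, \max \{ e - 1, \hh (S_R) \} \,.
\]
The right-hand side is at most $m$, and it equals $e - 1$ for all cosets with at most one exception. Hence
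\[
  |S| \, \le \, (e - 2) + \Big( \frac{n}{e} - 1 \Big)(e - 1) + m \, = \, n - 1 + m - \frac{n}{e} \,,
\]
a contradiction.
\end{proof}

Among the subgroups with the property in {\bf A2}, choose $F$ of least order $f$. By this choice, the differences of {\it any} $f - 1$ disjoint pairs with differences in $F$ form a layer of $F$. Fix such pairs. If $F = G$, then they form a frame. Suppose that $F \ne G$, and let $S'$ consist of the remaining terms. By Lemma \ref{2.2}.1,
\[
  |S'| \, \ge \, n - 1 + \ds (G) - 2(f-1) \, \ge \, n - f + \ds (G/F) \, \ge \, |G/F| - 1 + \ds (G/F) \,.
\]
In view of the induction hypothesis, it remains to show that the pairs can be chosen such that $\phi_F (S')$ is spread over $G/F$.

Let $F \subset L \subsetneq G$ and $k = |G/L|$. By {\bf A1}, the number of terms of $S'$ missed by an $L$-coset is at least
\[
  n - |L| + 1 - 2(f-1) \, = \, (k - 1) + (k-1)(|L| - 1) - (2f - 3) \,.
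\]
If $k \ge 3$ or $L \ne F$, then this is at least $k - 1$. Thus we are done unless $F$ has index two and $S'$ lies in a single $F$-coset.

In this last situation the other $F$-coset contains a term of $S$, because $S$ is spread. Hence it contains one of the chosen pairs. Moreover, $n = 2f$ gives $|S'| \ge m + 1$, and $m \ge \ds (G) \ge 2$. So $S'$ has at least three terms, and they are not all equal. We replace the chosen pair in the other coset by a pair of $S'$. The new differences again form a layer of $F$, and now both $F$-cosets contain unused terms, as required.
\end{proof}

Next we distribute the weights, beginning with a single layer.

\begin{lemma} \label{3.2}
Let $a_1 \bdot \ldots \bdot a_{f-1}$ be a layer of a cyclic group $F$ of order $f$. Let $W \in \mathcal F (\Z)$ satisfy $\uu_r (W) \ge f - f/r$ for every divisor $r \ge 2$ of $f$. Then there are a set $I \subset [1,f-1]$ and a subsequence $\prod^{\bullet}_{i \in I} w_i$ of $W$ such that $\sum_{i \in I} \{ 0, w_i a_i \} = F$.
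\end{lemma}

\begin{proof}
Join an index $i$ to a term $w$ of $W$ if $w a_i \ne 0$. Let $J \subset [1,f-1]$ be non-empty, and let $r$ be the order of the subgroup generated by the $a_i$ with $i \in J$. Then $|J| \le r - 1$, while $J$ has exactly $\uu_r (W) \ge f - f/r \ge r - 1$ neighbours. By Hall's marriage theorem, there is a subsequence $w_1 \bdot \ldots \bdot w_{f-1}$ of $W$ with $w_i a_i \ne 0$ for all $i$. Lemma \ref{2.3} yields a subgroup $K$ of order $k \ge 2$ and a set $I$ of $k - 1$ indices such that $\sum_{i \in I} \{ 0, w_i a_i \} = K$. We keep the weights with index in $I$ and release the others. If $K = F$, then we are done. So let $2 \le k \le f/2$.

We enlarge $I$ step by step. Each step adds at least one $K$-coset to the set $X = \sum_{i \in I} \{ 0, w_i a_i \}$. Suppose that $X \ne F$. Then at most $f/k - 2$ steps have been made, whence
\[
  |I| \, \le \, (k - 1) + \Big( \frac{f}{k} - 2 \Big) \, \le \, \frac{f}{2} - 1 \,.
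\]
Let $M$ be a subgroup of $F$ of prime index $p$ with $K \subset \mathsf H (X) \subset M$. More than $f - f/p \ge f/2$ terms of the layer lie outside $M$, and $\uu_p (W) \ge f/2$. So there are an index $i \notin I$ with $a_i \notin M$ and an unused weight $w_i$ prime to $p$. Then $w_i a_i \notin M$, and therefore $X + \{ 0, w_i a_i \}$ is a union of $K$-cosets which is larger than $X$. The process ends with $X = F$.
\end{proof}

\begin{proposition} \label{3.3}
Let $G$ be a finite abelian group, let $W \in \mathcal F (\Z)$ be admissible for $G$, and let $H \subset G$ be a subgroup. Suppose that $S \in \mathcal F (H)$ has a frame over $H$. Then there are subsequences $V \mid W$ and $T \mid S$ such that
\[
  |V| \le \ds (H) \,, \quad |T| = 2|V| \,, \quad \text{and} \quad V \odot T = H \,.
\]
\end{proposition}

\begin{proof}
We may suppose that $H$ is non-trivial. Let $H_0 \subsetneq \ldots \subsetneq H_u = H$ be the chain of the frame, and extend it to a cyclic chain $H_0 \subsetneq \ldots \subsetneq H_t = G$. Set $f_i = |H_i / H_{i-1}|$ and $e = \exp (G)$, and let $j \in [1,t]$ be the index given by Lemma \ref{2.2}.3.

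We apply Lemma \ref{3.2} to the layers with index $i \in [1,u]$, each time using only weights that have not been used before. The order is arbitrary, except that the layer $j$ comes last if $j \le u$. The layer $i$ uses at most $f_i - 1$ weights. We have to check the hypothesis of Lemma \ref{3.2}. Let $W'$ be the sequence of unused weights when the layer $i$ is reached, and let $r \ge 2$ be a divisor of $f_i$, and hence of $e$.

If $i = j$, then \eqref{admissible} and Lemma \ref{2.2}.3 give
\[
  \uu_r (W') \, \ge \, \ds (G) - \frac{e}{r} + 1 - \sum_{\nu \ne j} (f_{\nu} - 1) \, \ge \, f_j + \frac{e - f_j}{2} - \frac{e}{r} \, \ge \, f_j - \frac{f_j}{r} \,.
\]
If $i \ne j$, then no weights have been used so far for the layers $i$ and $j$, and in the same way
\[
  \uu_r (W') \, \ge \, (f_i - 1) + f_j + \frac{e - f_j}{2} - \frac{e}{r} \, \ge \, f_i - 1 + \frac{f_j}{2} \, \ge \, f_i \,.
\]

Thus, for every $i \in [1,u]$, we can give weights to some pairs of the $i$-th class with the following property. The sum $X_i$ of the sets $\{ 0, w(y - z) \}$, taken over these pairs $y \bdot z$ with their weights $w$, satisfies $X_i + H_{i-1} = H_i$. By induction on $i$ we obtain $X_1 + \ldots + X_u = H$. Let $V$ consist of the weights used, and let $T$ be the product of the corresponding pairs. Since $\{ wy, wz \} = wz + \{ 0, w(y-z) \}$, the set $V \odot T \subset H$ contains a translate of $H$, so it equals $H$. Finally, $|V| \le \ds (H)$ because the frame has at most $\ds (H)$ pairs.
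\end{proof}

\section{The main results} \label{4}

\begin{theorem} \label{4.1}
Let $G$ be a finite abelian group, let $W \in \mathcal F (\Z)$ be admissible for $G$, and let $S \in \mathcal F (G)$ with
\[
  |S| \, \ge \, \max \{ |W|, |G| - 1 \} + \ds (G) \,.
\]
Then one of the following statements holds{\rm \,:}
\begin{enumerate}
\item[(a)] $W \odot S = G$.

\item[(b)] There is a proper subgroup $H \subsetneq G$ such that all but at most $|G/H| - 2$ terms of $S$ lie in one $H$-coset.
\end{enumerate}
In particular, this is true if $W$ consists of $|G|$ integers prime to $|G|$ and $|S| = |G| + \dd (G)$. Thus the conjecture of Ordaz and Quiroz holds.
\end{theorem}

\begin{proof}
If (b) fails, then $S$ is spread, and it has a frame by Proposition \ref{3.1}. Proposition \ref{3.3} yields $V \mid W$ and $T \mid S$ with $|V| \le \ds (G)$, $|T| = 2|V|$, and $V \odot T = G$. Since $|S| - |T| \ge |W| - |V|$, the remaining weights can be assigned to remaining terms. This only translates $V \odot T$, whence $W \odot S = G$. The last assertion follows from \eqref{standard}.
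\end{proof}

For no non-trivial group can the summand $\ds (G)$ be lowered. Indeed, let $e_1, \ldots, e_s$ be a basis of $G$ whose orders $n_1, \ldots, n_s$ are the invariant factors. The sequence $S = (0 \bdot e_1 \bdot \ldots \bdot e_s)^{[|G|]}$ is spread, since no coset of a proper subgroup contains all of $0, e_1, \ldots, e_s$. Let $W = 1^{[\ell]}$ with $\ell = |S| - \ds (G) + 1 \ge |G|$. The element $\sum_i (n_i - 1) e_i$ is not a sum of $\ds (G) - 1$ terms of $S$. Passing to complements, we see that $W \odot S \ne G$.

With $\dd (G)$ in place of $\ds (G)$, we also obtain information in case (b). The removal of a maximal zero-sum part in the next proof is the device used by Gao \cite{Ga96}.

\begin{theorem} \label{4.2}
Let $G$ be a finite abelian group, let $W \in \mathcal F (\Z)$ be admissible for $G$, and let $S \in \mathcal F (G)$ with
\[
  |S| \, \ge \, \max \{ |W|, |G| - 1 \} + \dd (G) \,.
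\]
Then there are a subgroup $H \subset G$ and an element $x \in G$ such that
\[
  \sigma (W) x + H \, \subset \, W \odot S \,,
\]
and such that either $H = G$, or $x + H$ misses at most $|G/H| - 2$ terms of $S$.
\end{theorem}

\begin{proof}
Among all cosets $x + H$ which are equal to $G$ or miss at most $|G/H| - 2$ terms, choose one of least cardinality. After a translation we may suppose that $x = 0$. In either case $H$ misses at most $|G/H| - 1$ terms, so
\[
  |S_H| \, \ge \, |G| - |G/H| + \dd (G) \, \ge \, |H| - 1 + \dd (G) \,.
\]
Let $L \subsetneq H$ be a subgroup. By the choice of $H$, every $L$-coset in $H$ misses at least $|G/L| - 1$ terms of $S$. Hence it misses at least $|G/L| - |G/H| \ge |H/L| - 1$ terms of $S_H$. Thus $S_H$ is spread over $H$. By Propositions \ref{3.1} and \ref{3.3}, there are $V \mid W$ and $T \mid S_H$ with $|V| \le \ds (H)$, $|T| = 2|V|$, and $V \odot T = H$. We set
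\[
  W' = W \bdot V^{[-1]} \,, \quad S_0 = S_H \bdot T^{[-1]} \,, \quad \text{and} \quad S_1 = S_{G \setminus H} \,.
\]
It suffices to show that $W' \odot (S_0 \bdot S_1)$ meets $H$. By \eqref{standard}, we have
\begin{equation} \label{first}
  |S_0| \, \ge \, |H| - 1 + \dd (G) - 2 \ds (H) \, \ge \, \dd (G) - \dd (H) \, \ge \, \dd (G/H)
\end{equation}
and
\begin{equation} \label{second}
  |S_0| + |S_1| - |W'| \, = \, |S| - |W| - |V| \, \ge \, \dd (G) - \dd (H) \, \ge \, \dd (G/H) \,.
\end{equation}

Let $k \ge 0$ be maximal such that there are subsequences $w_1 \bdot \ldots \bdot w_k$ of $W'$ and $g_1 \bdot \ldots \bdot g_k$ of $S_1$ with $w_1 g_1 + \ldots + w_k g_k \in H$. Suppose that both $|W'| - k$ and $|S_1| - k$ exceed $\dd (G/H)$. Then we can form $\dd (G/H) + 1$ further products of a weight and a term, and some of them add up to an element of $H$. This contradicts the maximality of $k$. Therefore $|W'| - k \le \dd (G/H)$ or $|S_1| - k \le \dd (G/H)$.

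By \eqref{first} in the former case, and by \eqref{second} in the latter, we obtain $|W'| - k \le |S_0|$. So the remaining weights of $W'$ can be assigned to terms of $S_0$, and the resulting weighted sum lies in $H$.
\end{proof}

For the representation of zero, the assumption of admissibility can be dropped.

\begin{theorem} \label{4.3}
Let $G$ be a finite abelian group, let $W \in \mathcal F (\Z)$ with $\exp (G) \mid \sigma (W)$, and let $S \in \mathcal F (G)$ with
\[
  |S| \, \ge \, \max \{ |W|, |G| - 1 \} + \dd (G) \,.
\]
Then $0 \in W \odot S$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, the trivial group being clear. Set $e = \exp (G)$.

\medskip
\noindent
{\bf CASE 1.} \, $W$ is admissible for $G$.
\smallskip

Since $\sigma (W) x = 0$ for every $x \in G$, the assertion follows from Theorem \ref{4.2}.

\medskip
\noindent
{\bf CASE 2.} \, There is a divisor $r \ge 2$ of $e$ with $\uu_r (W) \le \ds (G) - e/r$.
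\smallskip

Let $W_1 \mid W$ be a longest, possibly empty, subsequence which consists of multiples of $r$ and satisfies $e \mid \sigma (W_1)$. Set $W_0 = W \bdot W_1^{[-1]}$, so that $e \mid \sigma (W_0)$. The multiples of $r$ in $W_0$ have no non-empty zero-sum subsequence in the group $r\Z / e\Z$, which has order $e/r$. Hence
\[
  |W_0| \, \le \, \uu_r (W) + \frac{e}{r} - 1 \, \le \, \ds (G) - 1 \,.
\]
In particular $|S| \ge |W_0| + |G| - 1$. By Lemma \ref{2.1}, there is $S_0 \mid S$ with $|S_0| = |W_0|$ and $0 \in W_0 \odot S_0$. The sequence $S_1 = S \bdot S_0^{[-1]}$ satisfies
\[
  |S_1| \, \ge \, |W_1| + \dd (G) \quad \text{and} \quad |S_1| \, \ge \, |G| \,.
\]

The subgroup $rG$ has exponent $e/r$ and order at most $|G|/2$. Therefore $|rG| - 1 + \dd (rG) \le |G|$, and so
\[
  |S_1| \, \ge \, \max \{ |W_1|, |rG| - 1 \} + \dd (rG) \,.
\]
Let $V$ be obtained from $W_1$ by dividing every term by $r$, and let $T \in \mathcal F (rG)$ be obtained from $S_1$ by multiplying every term by $r$. Then $e/r$ divides $\sigma (V)$, and the induction hypothesis gives $0 \in V \odot T = W_1 \odot S_1$. Thus $0 \in W \odot S$.
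\end{proof}

For $W = 1^{[|G|]}$, Theorem \ref{4.3} is Gao's theorem. The summand $\dd (G)$ is best possible for every $G$. To see this, take these weights and $S = 0^{[|G|-1]} \bdot Z$, where $Z$ has length $\dd (G)$ and no non-empty zero-sum subsequence.

\section{Product-one sequences in a coset} \label{5}

We now turn to product-one sequences. Let $\Gamma$ be a finite group, written multiplicatively. A sequence over $\Gamma$ is a {\it product-one sequence} if some ordering of its terms has product $1_{\Gamma}$. We consider sequences in a coset $A \tau$, where $A$ is an abelian normal subgroup on which $\tau$ acts by a power map. This covers the reflections of a generalized dihedral group, as well as every coset of a cyclic normal subgroup.

\begin{theorem} \label{5.1}
Let $\Gamma$ be a finite group, $A$ an abelian normal subgroup, $\tau \in \Gamma$, and $s \in \Z$ such that $\tau a \tau^{-1} = a^{s}$ for all $a \in A$. Let $\ell$ be a positive integer, and let $S = a_1 \tau \bdot \ldots \bdot a_m \tau$ with $a_1, \ldots, a_m \in A$.
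\begin{enumerate}
\item Suppose that $\ell \ge \ds (A)$, that $m \ge \max \{ \ell, |A| - 1 \} + \ds (A)$, and that $a_1 \bdot \ldots \bdot a_m$ is spread over $A$. Then every element of $A \tau^{\ell}$ is the product, in a suitable order, of a subsequence of $S$ of length $\ell$.

\item Suppose that $g^{\ell} = 1_{\Gamma}$ for all $g \in A\tau$, and that $m \ge \max \{ \ell, |A| - 1 \} + \dd (A)$. Then $S$ has a product-one subsequence of length $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $b_1, \ldots, b_{\ell} \in A$ we have
\[
  (b_1 \tau)(b_2 \tau) \cdots (b_{\ell} \tau) \, = \, b_1 \, b_2^{\,s} \cdots b_{\ell}^{\,s^{\ell - 1}} \, \tau^{\ell} \,.
\]
So the products in question correspond to the weighted sums of $a_1 \bdot \ldots \bdot a_m$ with the weights $W = 1 \bdot s \bdot \ldots \bdot s^{\ell - 1}$.

1. Conjugation by $\tau$ is an automorphism of $A$, so $s$ is prime to $|A|$. Hence $W$ is admissible for $A$, and Theorem \ref{4.1} applies.

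2. Taking all $b_i$ equal in the above formula, we see that $\tau^{\ell} = 1_{\Gamma}$ and that $\exp (A)$ divides $\sigma (W)$. Now Theorem \ref{4.3} applies.
\end{proof}

\end{document}
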